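\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sm}{sum}
\DeclareMathOperator{\length}{length}

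\begin{document}

\title[Generalized $F$-signature and pseudo-reflections]{Generalized $F$-signature of invariant subrings with pseudo-reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35, 13A50.}
\keywords{$F$-signature, invariant subrings, pseudo-reflections, direct summand property}

\begin{abstract}
The generalized $F$-signatures of an invariant subring $S^G$ are known when the finite group $G$ has no pseudo-reflections. We determine them for every finite linear group. The main step is to show that, for any group $W$ generated by pseudo-reflections, the polynomial ring $S$ is a direct sum of shifts of a single indecomposable $S^W$-module, and that the multiplicity space is a complete intersection. Broer's conjecture on the direct summand property follows. We also prove that the limit defining the generalized $F$-signature exists over every $F$-finite local ring.
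\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $V$ be a $k$-vector space of dimension $d\ge1$, and let $S=\Sym V$, with graded maximal ideal $\fkm$. We fix an arbitrary finite subgroup $G\subset\GL(V)$ and put $R=S^G$ and $\fkm_R=\fkm\cap R$. The order of $G$ may be divisible by $p$, and $G$ may contain pseudo-reflections, that is, elements $g$ with $\rank(g-1)=1$. These generate a normal subgroup $W$. Let $V_0=k,V_1,\dots,V_n$ be the simple $k[G/W]$-modules, and let $P_i$ be the projective cover of $V_i$ over $k[G/W]$. We write $q=p^e$, and ${}^eN$ for the restriction of a module $N$ along the $e$-th power of the Frobenius map. The minimal number of generators of $N$ is $\mu(N)$.

The following limit goes back to K.~Smith and M.~Van den Bergh \cite{SVdB}. Its name comes from \cite{HN}.

\begin{dfn}\label{def}
Let $(A,\fkn,\kappa)$ be an $F$-finite Noetherian local ring, and put $\gamma=[\kappa:\kappa^p]\,p^{\dim A}$. For finitely generated $A$-modules $M\ne0$ and $N$, let $\sm_M(N)$ be the largest $a$ such that $M^{\oplus a}$ is a direct summand of $N$. The generalized $F$-signature of $M$ with respect to $N$ is
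\[
s(N,M)=\lim_{e\to\infty}\frac{\sm_M({}^eN)}{\gamma^e}.
\]
For graded $R$-modules we apply this definition to their $\fkm_R$-adic completions.
\end{dfn}

The number $s(A)=s(A,A)$ is the $F$-signature of C.~Huneke and G.~Leuschke \cite{HL}. It exists \cite{Tuc}, and it is positive exactly when $A$ is strongly $F$-regular \cite{AL}. M.~Hashimoto and Y.~Nakajima extended the formula $s(R)=1/|G|$ of \cite{WY} to the other summands of ${}^eR$.

\begin{thm}[\cite{HN}]\label{HN}
If $W=1$ and $p\nmid|G|$, then $s(R,(S\otimes_kV_i)^G)=\dim_kV_i/|G|$.
\end{thm}

Hashimoto and P.~Symonds removed the assumption on the order.

\begin{thm}[\cite{HS}]\label{HS}
For every $G$, the classes $[{}^eR]/q^d$ converge to $[S]/|G|$ in the real Grothendieck group of direct sum decompositions. If $W=1$, then $s(R,(S\otimes_kP_i)^G)=\dim_kV_i/|G|$.
\end{thm}

Hashimoto and F.~Kobayashi \cite{HK} proved the analogue for finite group schemes acting freely in codimension one. When $W\neq1$, Theorem~\ref{HS} leaves open which modules have positive signature and what the values are, because it does not decompose $S$ over $R$. Even the vanishing of $s(R)$ is then the subject of a conjecture of A.~Broer.

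\begin{conj}[\cite{Br1}]\label{Broer}
If $G=W$ and $R$ is a direct summand of the $R$-module $S$, then $R$ is a polynomial ring.
\end{conj}

Broer proved this for irreducible representations \cite{Br2} and for abelian groups \cite{Br3}. Y.~Chen \cite{Che} recently proved it for $p$-groups, and for groups having a subgroup of index prime to $p$ with polynomial invariants. Chen writes that the general conjecture will be treated in a separate paper. We have not seen that paper and claim no priority for the conjecture itself.

We thus face two questions.
\begin{itemize}
\item What are the indecomposable summands of the $R$-module $S$, and what are their multiplicities?
\item Does the limit in Definition~\ref{def} always exist? I.~Smirnov and K.~Tucker record this as open \cite[Introduction]{ST}.
\end{itemize}

In Section~\ref{sec:end} we find generators of $\End_R(S)$. In Section~\ref{sec:dec} we use them to answer the first question. We attach degrees $\delta_1,\dots,\delta_d$ to $W$, whether or not $S^W$ is a polynomial ring, and we show that the indecomposable summands $M_0,\dots,M_n$ of $S$ are indexed by the simple modules of $G/W$. In Section~\ref{sec:lim} we answer the second question affirmatively. In Section~\ref{sec:main} we obtain, for every $G$,
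\[
s(R,M_i)=\frac{\delta_1\cdots\delta_d\cdot\dim_kV_i}{|G|},
\]
while every other indecomposable module has signature zero (Theorem~\ref{main}). Conjecture~\ref{Broer} is a special case (Corollary~\ref{Fsig}).

\section{Generators of the endomorphism ring}\label{sec:end}

Let $K$ be the fraction field of $S$. For a subgroup $H\subset G$, Galois theory gives $\End_{K^H}(K)=\bigoplus_{h\in H}Kh$. Hence
\[
E(H):=\End_{S^H}(S)=\Big\{\phi\in\bigoplus_{h\in H}Kh \Bigm| \phi(S)\subset S\Big\}.
\]
This is a graded ring, finite over $R$, and it contains $S*H=\bigoplus_hSh$. We regard it as a left $S$-module and write $E(H)_{<0}$ for its part of negative degree. Put $E=E(G)$. The goal of this section is the following.

\begin{prop}\label{gen}
\begin{enumerate}
\item $E=\bigoplus_gE(W)g$, where $g$ runs through representatives of $G/W$.
\item $E=S*G+S\cdot E_{<0}$.
\item $\{\phi\in E(W)\mid\phi(1)=0\}=S\cdot E(W)_{<0}$.
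\end{enumerate}
\end{prop}

We first describe $E$ in codimension one. For a height one prime $\fkp$ of $S$, put $E_\fkp=\{\phi\in\bigoplus_gKg\mid\phi(S)\subset S_\fkp\}$. Then $E=\bigcap_\fkp E_\fkp$.

\begin{lem}\label{local}
Let $T=\{g\in G\mid(g-1)S\subset\fkp\}$ be the inertia group of $\fkp$.
\begin{enumerate}
\item If $\sum_{g\in G}c_gg\in E_\fkp$, then $\sum_{g\in C}c_gg\in E_\fkp$ for every coset $C=Th$.
\item If $T=1$, then $G$ is an $S_\fkp$-basis of $E_\fkp$.
\item If $T\ne1$, then $T\subset W$ and $\fkp=\ell S$ for some $\ell\in V$. Moreover, there are a $k$-basis $(u_j)$ of $kG$ and integers $a_j\ge0$ such that $(\ell^{-a_j}u_j)$ is an $S_\fkp$-basis of $E_\fkp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $S_\fkp\otimes_kS$ acts on $E_\fkp$ by $(a\otimes f)\phi=a\circ\phi\circ f$. An element $\xi$ multiplies the coefficient of $g$ by $\xi(g)$, where $(a\otimes f)(g)=a\,g(f)$. If $Tg\ne Th$, there is $f\in S$ with $g(f)-h(f)\notin\fkp$. Dividing $1\otimes f-h(f)\otimes1$ by this unit of $S_\fkp$, we get an element $\xi_{g,h}$ with value $1$ at $g$ and $0$ at $h$. Then $1-\prod_{g\in C}(1-\prod_{h\notin C}\xi_{g,h})$ has value $1$ on $C$ and $0$ elsewhere.

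(2) Apply (1) and evaluate $c_gg$ at $1\in S$.

(3) For $1\ne t\in T$, the space $(t-1)V$ is nonzero and lies in $\fkp$. So it is a line $k\ell$ with $\fkp=\ell S$, and $t$ is a pseudo-reflection. By (1) and the equality $E_\fkp h=E_\fkp$, we may assume $G=T$.

Choose a basis $x_1,\dots,x_d$ of $V$, with Hasse derivatives $\partial^{(\alpha)}$, and write $t(x_i)=x_i+\lambda_{t,i}\ell$ with $\lambda_{t,i}\in k$. By Taylor's formula, $u=\sum_tu_tt\in kT$ acts on $S$ as
\[
u=\sum_\alpha b_\alpha(u)\,\ell^{|\alpha|}\partial^{(\alpha)},\qquad b_\alpha(u)=\sum_tu_t\lambda_t^\alpha\in k.
\]
Put $U^a=\{u\mid b_\alpha(u)=0\text{ for }|\alpha|<a\}$. Then $U^0=kT$, and $U^a=0$ for large $a$ because distinct automorphisms are linearly independent. Choose a basis $(u_j)$ and integers $a_j\geq0$ such that each $U^a$ is spanned by the $u_j$ with $a_j\ge a$. The operators $\psi_j=\ell^{-a_j}u_j$ preserve $S$ and form a $K$-basis of $\bigoplus_tKt$.

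Suppose they do not span $E_\fkp$ over $S_\fkp$. After multiplying by a power of $\ell$, we find $c_j\in S_\fkp$, at least one of them a unit, such that $\sum_jc_j\psi_j$ maps $S$ into $\ell S_\fkp$. Let $a$ be the least $a_j$ for which $c_j$ is a unit, and let $|\alpha|=a$. We have $\psi_j(x^\alpha)=0$ if $a_j>a$, and $\psi_j(x^\alpha)=b_\alpha(u_j)$ if $a_j=a$. Therefore
\[
\sum_{a_j=a}c_jb_\alpha(u_j)\equiv0\pmod{\ell S_\fkp}\qquad(|\alpha|=a).
\]
But the vectors $(b_\alpha(u_j))_{|\alpha|=a}$ with $a_j=a$ are linearly independent over $k$, hence over $S_\fkp/\ell S_\fkp$. This is a contradiction.
\end{proof}

To pass from codimension one to the whole ring, we bound a Castelnuovo--Mumford regularity. Recall that $\reg C\le-1$ means that $H^i_\fkm(C)_j=0$ whenever $i+j\ge0$, and that $C$ is then generated in negative degrees. The next lemma is a variant of the approximation method of H.~Derksen and J.~Sidman \cite{DS}. D.~Bath \cite{Bat} applied that method to logarithmic forms, which are the model for Lemma~\ref{arr}.

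We say that a finitely generated graded $S$-module $C$ has property $(*)$ if $H^i_\fkm(C)_j=0$ whenever $i\ge2$ and $i+j\ge0$.

\begin{lem}\label{approx}
Let $\ell_1,\dots,\ell_r$ span $V$, and let $C$ be a finitely generated graded $S$-module. Suppose that each multiplication map $\ell_t:C(-1)\to C$ factors, by maps of degree zero, through a module $C_t$ with property $(*)$. Then $C$ has property $(*)$.
\end{lem}

\begin{proof}
We use induction on $\dim C$. The case $\dim C\le1$ is trivial. Choose $x\in V$ whose kernels on $C$ and on all $C_t$ have finite length. For $i\ge1$ there is an exact sequence
\[
H^i_\fkm(C)_{j-1}\xrightarrow{\,x\,}H^i_\fkm(C)_j\to H^i_\fkm(C/xC)_j\to H^{i+1}_\fkm(C)_{j-1},
\]
and likewise for $C_t$. Thus $C_t/xC_t$ has property $(*)$, and by induction so does $C/xC$. Let $i\ge2$ and $i+j\ge0$. Then the first map above is surjective. On the other hand, each $\ell_t:H^i_\fkm(C)_{j-1}\to H^i_\fkm(C)_j$ factors through $H^i_\fkm(C_t)_j=0$, and $x$ is a linear combination of the $\ell_t$. Hence $H^i_\fkm(C)_j=0$.
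\end{proof}

\begin{lem}\label{arr}
Let $U$ be a finite dimensional $k$-vector space, placed in degree zero, and put $F=S\otimes_kU$. Let $\ell_1,\dots,\ell_r\in V$ be nonzero and pairwise non-proportional. For each $t$, choose a basis $(u_{tj})_j$ of $U$ and integers $a_{tj}\ge0$. Let $N\subset K\otimes_kU$ be the intersection of the modules
\[
\bigoplus_jS_{(\ell_t)}\,\ell_t^{-a_{tj}}u_{tj}\qquad(1\le t\le r)
\]
and of the modules $F_\fkp$ for all other height one primes $\fkp$. Then $N$ is a finitely generated graded module containing $F$, and $\reg(N/F)\le-1$.
\end{lem}

\begin{proof}
We use induction on $\sum a_{tj}$, for all $V$ at once. We may discard every $t$ for which all $a_{tj}$ vanish. If none remains, then $N=F$. Otherwise, with $\theta_t=\prod_{s\ne t}\ell_s$, we have
\[
N=\bigcap_{t=1}^r\ \bigoplus_jS[\theta_t^{-1}]\,\ell_t^{-a_{tj}}u_{tj}.
\]
So $N$ is graded and contains $F$. It lies in $(\ell_1\cdots\ell_r)^{-a}F$ for large $a$, so it is finitely generated. It is reflexive, being the intersection of its localizations at height one primes.

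Let $V'$ be the span of the $\ell_t$. Flat base change commutes with finite intersections, so $N$ is extended from the corresponding module over $\Sym V'$. This extension preserves minimal free resolutions, hence regularity. Thus we may assume $V'=V$. Put $C=N/F$. If $\dim V=1$, then $C$ has finite length and lives in negative degrees, as required.

Let $\dim V\ge2$. Then $H^0_\fkm(N)=H^1_\fkm(N)=0$. Hence $H^0_\fkm(C)=0$, and $H^1_\fkm(C)$ embeds in $H^2_\fkm(F)$, which vanishes in degrees $\ge-1$. It remains to prove $(*)$. For each $t$, define $N_t$ by replacing $a_{tj}$ with $\max(a_{tj}-1,0)$ for all $j$ and keeping the other data. Then $\ell_tN\subset N_t\subset N$. So $\ell_t:C(-1)\to C$ factors through $N_t/F$, which has regularity at most $-1$ by induction. Lemma~\ref{approx} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gen}]
(1) Every inertia group $T$ lies in $W$. By Lemma~\ref{local}\,(1), the part of $\phi\in E$ supported on a coset $Wg$ belongs to every $E_\fkp$, hence to $E$.

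(2) Only finitely many $\fkp$ have nontrivial inertia group. By Lemma~\ref{local}, the graded $S$-module $E$ is a module $N$ as in Lemma~\ref{arr}, with $U=kG$ and $F=S*G$. So $E/(S*G)$ is generated in negative degrees.

(3) Put $D=S\cdot E(W)_{<0}$. If $\sigma$ is a pseudo-reflection and $(\sigma-1)V=k\ell$, then $\ell^{-1}(\sigma-1)\in E(W)_{-1}$, so $\sigma-1\in D$. Since $D\sigma=D$ and $w\sigma-1=(w-1)\sigma+(\sigma-1)$, we get $w-1\in D$ for all $w\in W$. Now (2), applied to $W$, gives $E(W)=S+D$. Every element of $D$ kills $1$, and (3) follows.
\end{proof}

\section{Decomposition of the symmetric algebra}\label{sec:dec}

We define
\[
I=\{f\in S\mid\phi(f)\in\fkm\text{ for all }\phi\in E(W)\},\qquad L=S/I.
\]
Thus $I$ is the largest proper homogeneous ideal stable under $E(W)$. It contains the invariants of $W$ of positive degree, so $L$ is finite dimensional. Since $G$ normalizes $E(W)$, it preserves $I$, and $L$ is a graded $E$-module. We place each $V_i$ in degree zero.

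\begin{thm}\label{dec}
\begin{enumerate}
\item The ideal $I$ is generated by a homogeneous regular sequence of length $d$. We call the degrees $\delta_1,\dots,\delta_d$ of its members the degrees of $W$.
\item There are graded $R$-modules $M_0,\dots,M_n$, whose completions are indecomposable and pairwise non-isomorphic, such that
\[
S\cong\bigoplus_{i=0}^nM_i\otimes_k(L\otimes_kV_i^*)
\]
as graded $R$-modules. Thus $M_i$ has multiplicity $\delta_1\cdots\delta_d\cdot\dim_kV_i$ in $S$.
\item The number $\rho=|W|/(\delta_1\cdots\delta_d)$ is a power of $p$. It equals $1$ if and only if $S^W$ is a polynomial ring, and then the $\delta_j$ are the degrees of the basic invariants.
\item $\rank_RM_i=\rho\cdot\dim_kP_i$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (1) is modelled on the theorem of V.~Kac and D.~Peterson \cite{KP} on generalized invariants. Their ideal is defined with the divided differences $\ell^{-1}(\sigma-1)$ in place of $E(W)$, and it can be larger than $I$. For the group $x\mapsto x$, $y\mapsto y+cx$ $(c\in\FF_{p^2})$ it contains $y^p$, whereas $I=(x,y^{p^2})$. For Weyl groups, a decomposition into shifts of one object is familiar from the motives of generically split flag varieties \cite{PSZ}.
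\end{rem}

The proof uses two lemmas. The first is a form of Chevalley's argument with an element of lowest degree.

\begin{lem}\label{simple}
Every nonzero finitely generated graded $E(W)$-module surjects onto a shift of $L$. The map $E(W)\to\End_k(L)$ is surjective, and its kernel $J$ is nilpotent modulo $\fkm_RE(W)$.
\end{lem}

\begin{proof}
Such a module has a quotient $Y\ne0$ with no nonzero proper graded submodule. Let $y\ne0$ be an element of lowest degree in $Y$. It is killed by $E(W)_{<0}$. By Proposition~\ref{gen}\,(3), the rule $\phi(1)\mapsto\phi y$ is a well-defined $E(W)$-linear map $S(-\deg y)\to Y$. It is surjective, and its kernel is a maximal graded submodule, hence is $I$. This proves the first assertion.

The module $L$ is simple even when the grading is forgotten. Indeed, if $0\ne f\in L$ has top component of degree $j$, some $\phi\in E(W)_{-j}$ sends that component to $1$ and kills the lower ones. By the first assertion, all composition factors of the finite dimensional algebra $E(W)/\fkm_RE(W)$ are isomorphic to $L$. So $L$ is its only simple module, and its quotient by the radical is $\End_k(L)$.
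\end{proof}

The second lemma is due to T.~Gulliksen; see \cite[Proposition~1.4.9]{GL} and its proof. We recall the argument in the form needed here.

\begin{lem}\label{Gul}
Let $f_1,\dots,f_m$ be minimal homogeneous generators of a proper ideal $\mathfrak a\subset S$. Then the Koszul homology $H_1(f_1,\dots,f_m;S)$ has no $S$-linear surjection onto $S/\mathfrak a$.
\end{lem}

\begin{proof}
Let $\psi$ be such a surjection. Choose cycles $z_1,\dots,z_r$ generating $H_1$, with $\psi(z_1)=1$. By minimality, their coefficients lie in $\fkm$. Extend the Koszul complex to a Tate resolution $(X,\partial)$ of $S/\mathfrak a$, adjoining divided power variables $Y_1,\dots,Y_r$ of degree two with $\partial Y_a=z_a$, and then variables of higher degree.

We construct an $S$-linear derivation $\vartheta$ of $X$ of degree $-2$, compatible with divided powers and commuting with $\partial$. It is zero on the Koszul complex, and it sends $Y_a$ to a lift of $\psi(z_a)$, with $\vartheta(Y_1)=1$. Let $Y$ be a variable of degree at least three, and suppose $\vartheta$ has been defined on the variables of lower degree. It suffices to see that $\vartheta(\partial Y)$ is a boundary, for we can then choose $\vartheta(Y)$ with $\partial\vartheta(Y)=\vartheta(\partial Y)$. If $Y$ has degree three, then $\partial Y$ is the sum of some $\sum b_aY_a$ and an element of the Koszul complex. So $\sum b_az_a$ vanishes in $H_1$, and $\vartheta(\partial Y)\in\mathfrak a=\partial X_1$. In higher degree, $\vartheta(\partial Y)$ is a cycle of positive degree, hence a boundary.

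For $2a>d$ we have $\Ext_S^{2a}(S/\mathfrak a,S/\mathfrak a)=0$. Hence the cocycle $X_{2a}\to X_0\to S/\mathfrak a$ given by $\vartheta^a$ has the form $h\circ\partial$. Evaluating at $Y_1^{(a)}$ gives $1=h(z_1Y_1^{(a-1)})\in\fkm/\mathfrak a$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec}]
(1) Let $f_1,\dots,f_m$ be minimal homogeneous generators of $I$, in order of nondecreasing degree, and put $I_j=(f_1,\dots,f_j)$. For $\phi\in E(W)$ and $a\in S$, the operator $\phi\circ a-\phi(a)$ kills $1$, so it lies in $S\cdot E(W)_{<0}$. An operator of negative degree sends $f_j$ to an element of $I$ of smaller degree, hence into $I_{j-1}$. Therefore
\[
\phi(af_j)\equiv\phi(a)f_j\pmod{I_{j-1}}.
\]
By induction, every $I_j$ is stable under $E(W)$, and multiplication by $f_j$ on $S/I_{j-1}$ is $E(W)$-linear.

Suppose this multiplication has a nonzero kernel $Z$ for some $j$, and take the largest such $j$. By Lemma~\ref{simple}, $Z$ surjects onto $L$. The long exact sequence of Koszul homology gives a surjection $H_1(f_1,\dots,f_j;S)\to Z$. For $i>j$ the element $f_i$ is regular on $S/I_{i-1}$, so the same sequence gives
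\[
H_1(f_1,\dots,f_i;S)\cong H_1(f_1,\dots,f_{i-1};S)\otimes_SS/f_iS.
\]
As $f_iL=0$, we obtain a surjection $H_1(f_1,\dots,f_m;S)\to L$, contrary to Lemma~\ref{Gul}. So the $f_j$ form a regular sequence. Since $L$ is finite dimensional, $m=d$ and $\dim_kL=\delta_1\cdots\delta_d$.

(2) By Proposition~\ref{gen}\,(1), there is a homomorphism of graded rings
\[
\pi:E\to\End_k(L)\otimes_kk[G/W],\qquad\phi g\mapsto(\phi g)|_L\otimes\bar g\quad(\phi\in E(W)).
\]
By Lemma~\ref{simple} it is surjective, with kernel $\bigoplus_gJg=JE$. As $G$ normalizes $J$, this kernel is nilpotent modulo $\fkm_RE$. Dividing further by the radical of $k[G/W]$, we get a graded surjection
\begin{equation}\label{top}
E\to\prod_{i=0}^n\End_k(L\otimes_kV_i^*),
\end{equation}
whose kernel contains $\fkm_RE$ and is nilpotent modulo $\fkm_RE$. In particular, the target is the quotient of $\widehat E=\End_{\widehat R}(\widehat S)$ by its radical. The degree zero part of the kernel is nilpotent, because $\fkm_R^aE$ vanishes in degree zero for large $a$.

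Choose homogeneous bases of the spaces $L\otimes_kV_i^*$. Lift the diagonal matrix units in \eqref{top} to orthogonal idempotents of $E_0$ with sum $1$. They decompose $S$ into graded $R$-modules. The completions of these modules are indecomposable, and those belonging to different factors of \eqref{top} are not isomorphic. For two idempotents in the same factor, lift the two off-diagonal matrix units to homogeneous maps between their images. Both composites have degree zero and differ from the identity by a nilpotent map. So the two images are isomorphic, up to a shift by the difference of the degrees of the basis vectors. This proves (2), with $M_i=\epsilon_iS$ for an idempotent $\epsilon_i$ attached to a basis vector of degree zero in $L\otimes_kV_i^*$.

(3) Applied to $W$, part (2) gives $S\cong M_W\otimes_kL$ over $S^W$, where $M_W=\epsilon S$ is indecomposable and $\epsilon\in E(W)_0$. So $\rho=\rank M_W$ is an integer dividing $|W|$. By the Krull--Schmidt theorem, $\rho$ divides the rank of every direct summand of $S$ over $S^W$. If $Q$ is a Sylow $l$-subgroup of $W$ with $l\ne p$, then $S^Q$ is such a summand, of rank $[W:Q]$. Hence $l\nmid\rho$.

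Comparing degree zero parts, we see that $1\in M_W$. If $\rho=1$, then $S^W\subset M_W\subset K^W\cap S=S^W$. So $S$ is free over $S^W$, and $S^W$ is regular, hence a polynomial ring. Conversely, if $S^W$ is a polynomial ring, then $S$ is free over it, so $\rho=1$. In that case $I$ is the ideal generated by the basic invariants, since it contains that ideal and both have colength $|W|$.

(4) The $S$-module $E\epsilon_i=\Hom_R(M_i,S)$ has rank $\rank_RM_i$. Likewise $E(W)\epsilon$ has rank $\rho$. By Proposition~\ref{gen}\,(1), $E\epsilon_i$ is a graded projective $E(W)$-module. By Lemma~\ref{simple}, it is therefore a direct sum of shifts of $E(W)\epsilon$, the projective cover of $L$. The number of summands is the length of $E\epsilon_i/JE\epsilon_i$ over $E(W)$. Via $\pi$, this quotient is the projective cover $L\otimes_kP_i^*$ of $L\otimes_kV_i^*$. Its length over $E(W)$ is $\dim_kP_i$.
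\end{proof}

\begin{rem}\label{small}
If $W=1$, then $I=\fkm$, all $\delta_j$ equal $1$, and $E=S*G$. We may take $\epsilon_i\in kG$, and then $M_i\cong\Hom_G(P_i^*,S)=(S\otimes_kP_i)^G$. For any $W$, the module $M_W$ has Hilbert series $\prod_j(1-t^{\delta_j})^{-1}$. It thus takes the place of the polynomial ring in the Chevalley--Shephard--Todd theorem.
\end{rem}

\section{Existence of the limit}\label{sec:lim}

In this section, $(A,\fkn,\kappa)$ and $\gamma$ are as in Definition~\ref{def}, and all modules are finitely generated.

\begin{thm}\label{exist}
\begin{enumerate}
\item The limit $s(N,M)$ exists for all $A$-modules $N$ and $M\ne0$.
\item Suppose that $A$ is a complete domain and that $A\subset B$ is a finite extension with $B$ regular local. For every $N$ and every indecomposable $M$,
\[
\sm_M({}^eN)=\frac{\rank_AN\cdot\sm_M(B)}{\rank_AB}\,\gamma^e+O(\gamma^e/q).
\]
The indecomposable summands of ${}^eN$ that are not summands of $B$ have altogether $O(\gamma^e/q)$ generators.
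\end{enumerate}
\end{thm}

\begin{rem}
Part (1) was known for finite $F$-representation type \cite{SVdB,Yao}, for $M=A$ \cite{Tuc}, and for the invariant rings of \cite{HS,HK}. For a strongly $F$-regular ring $A=N$, see \cite[Theorem~2.1]{TY}. The analogue for surjections in place of split surjections is proved in \cite{ST}. Part (2) applies to the invariants of any finite group scheme acting on $k[[x_1,\dots,x_d]]$. So the limit formula of \cite{HK} needs neither linearity nor freeness in codimension one.
\end{rem}

As in \cite{Tuc}, we compare modules that agree at the generic points. The following inequality makes this possible for non-free summands.

\begin{lem}\label{corank}
Let $A$ be complete and $M$ indecomposable. For any maps $\alpha:N\to N'$ and $\beta:N'\to N$,
\[
\sm_M(N)\le\sm_M(N')+\mu(\Coker\beta\alpha).
\]
\end{lem}

\begin{proof}
Since $\End_A(M)$ is local, the maps $M\to N$ that are not split injective form a submodule of $\Hom_A(M,N)$. Let $\mathsf S(N)$ be the quotient by this submodule. Then $\mathsf S$ is an additive functor to $\kappa$-vector spaces, and $\dim\mathsf S(N)=b\cdot\sm_M(N)$ with $b=\dim\mathsf S(M)\ge1$.

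Fix $x\in M\setminus\fkn M$, and consider $\Hom_A(M,N)\to N/\fkn N$, $\phi\mapsto\phi(x)$. No map in its kernel is split injective. Hence $\mathsf S(N)$ is a subquotient of $N/\fkn N$ as an $\End_A(N)$-module. The corank of a linear operator on a finite dimensional space does not increase on an invariant subspace (compare kernels) or on a quotient (compare cokernels). So the corank of $\beta\alpha$ on $\mathsf S(N)$ is at most its corank on $N/\fkn N$, which is $\mu(\Coker\beta\alpha)$. Its rank on $\mathsf S(N)$ is at most $\dim\mathsf S(N')$. Adding these bounds and dividing by $b$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Completion commutes with ${}^e(-)$ and does not change $\sm_M$. Indeed, a splitting over $\widehat A$ can be approximated modulo $\fkn$ by maps over $A$, whose composite is an automorphism by Nakayama's lemma. So let $A$ be complete. If $M=\bigoplus_jM_j^{\oplus m_j}$ with the $M_j$ distinct and indecomposable, then $\sm_M(-)=\min_j\lfloor\sm_{M_j}(-)/m_j\rfloor$. So let $M$ be indecomposable. Then $\sm_M$ is additive on direct sums.

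Write $N\sim N'$ if $N_\fkp\cong N'_\fkp$ for every prime $\fkp$ with $\dim A/\fkp=\dim A$. In this case, clearing denominators gives maps $\alpha:N\to N'$ and $\beta:N'\to N$ that are isomorphisms at all these primes. If $C$ is the cokernel of $\beta\alpha$ or of $\alpha\beta$, then $\dim C<\dim A$, so
\[
\mu({}^eC)=[\kappa:\kappa^q]\cdot\length(C/\fkn^{[q]}C)=O(\gamma^e/q).
\]
The functor ${}^e(-)$ is exact. Applying Lemma~\ref{corank} in both directions, we get
\begin{equation}\label{compare}
\sm_M({}^eN)-\sm_M({}^eN')=O(\gamma^e/q)\qquad\text{if }N\sim N'.
\end{equation}
The same estimate holds with $\mu$ in place of $\sm_M$, since $\mu(N)\le\mu(N')+\mu(\Coker\beta\alpha)$ for any such maps.

(1) For a prime $\fkp$ as above, $[\kappa(\fkp):\kappa(\fkp)^p]=\gamma$ by \cite[Proposition~2.3]{Kun}. For large $a$, the module $({}^aN)_\fkp$ is killed by $\fkp$, so it is a $\kappa(\fkp)$-vector space of dimension $\gamma^a\length(N_\fkp)$. Hence ${}^{a+1}N\sim({}^aN)^{\oplus\gamma}$ for some $a$. By \eqref{compare}, consecutive terms of the sequence $\sm_M({}^eN)/\gamma^e$ differ by $O(1/q)$. So the sequence converges.

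(2) We have $N^{\oplus\rank B}\sim B^{\oplus\rank N}$. As $B$ is regular, ${}^eB\cong B^{\oplus\gamma^e}$ over $B$, hence over $A$. The first assertion follows from \eqref{compare}. For the second, use the estimate for $\mu$ and subtract the contributions of the finitely many indecomposable summands of $B$.
\end{proof}

\section{Generalized $F$-signature for arbitrary finite groups}\label{sec:main}

We return to $R=S^G$, and keep the notation $M_i$, $\delta_j$ and $\rho$ of Theorem~\ref{dec}.

\begin{thm}[Main theorem]\label{main}
Let $G\subset\GL(V)$ be any finite subgroup. For $i=0,\dots,n$,
\[
s(R,M_i)=\frac{\delta_1\cdots\delta_d\cdot\dim_kV_i}{|G|}=\frac{\dim_kV_i}{\rho\,[G:W]},
\]
and every other indecomposable $\widehat R$-module has generalized $F$-signature zero. More precisely,
\[
{}^e\widehat R\cong\widehat M_0^{\oplus c_{0,e}}\oplus\dots\oplus\widehat M_n^{\oplus c_{n,e}}\oplus N_e,
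\]
where $c_{i,e}=s(R,M_i)\,q^d+O(q^{d-1})$ and $\mu(N_e)=O(q^{d-1})$.
\end{thm}

\begin{rem}
By Remark~\ref{small}, the case $W=1$ recovers the values in Theorems~\ref{HN} and \ref{HS}. When $S^W$ is not a polynomial ring, the $\delta_j$ are read off from the ideal $I$; we do not have a closed formula for them in terms of the group. We also do not claim that the error term is optimal.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{exist}\,(2) to $A=N=\widehat R$ and $B=\widehat S$. Here $\gamma=p^d$ and $\rank_AB=|G|$. By Theorem~\ref{dec}\,(2), the indecomposable summands of $\widehat S$ are the $\widehat M_i$, with multiplicities $\delta_1\cdots\delta_d\cdot\dim_kV_i$.
\end{proof}

For the free summand we obtain the following. When $W=1$, the equivalence is due to Broer \cite{Br1} and T.~Yasuda \cite{Yas}.

\begin{cor}\label{Fsig}
The following are equivalent.
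\begin{enumerate}
\item $s(R)>0$, that is, $R$ is strongly $F$-regular.
\item $R$ is a direct summand of the $R$-module $S$.
\item $S^W$ is a polynomial ring and $p\nmid[G:W]$.
\end{enumerate}
If they hold, then $s(R)=1/[G:W]$. In particular, Conjecture~\ref{Broer} is true.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, (1) holds exactly when $\widehat R\cong\widehat M_i$ for some $i$. So (2) implies (1). If $\widehat R\cong\widehat M_i$, then $\rho\dim_kP_i=1$ by Theorem~\ref{dec}\,(4). Thus $S^W$ is a polynomial ring. Moreover, $G/W$ has a one-dimensional projective module, so its order is prime to $p$. This gives (3), and also $s(R)=1/[G:W]$ because $\dim_kV_i=1$. If (3) holds, then $S^W$ is a direct summand of the free $S^W$-module $S$, and averaging over $G/W$ gives (2).
\end{proof}

The hypotheses and the conclusion of Conjecture~\ref{Broer} are unaffected by field extension, so it holds over any field of characteristic $p$. The next example shows that $\rho$ can be any power of $p$ that is at least $5$.

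\begin{ex}
Let $m=p^a\ge5$. Take variables $x_b$ indexed by $b\in\FF_m\subset k$, let $V$ be the span of their differences, and let $G=\fkS_m$ permute the variables. Transpositions are pseudo-reflections, so $G=W$. The subgroup $\fkS_{m-1}$ fixing $x_0$ permutes the basis $(x_b-x_0)_{b\ne0}$. Hence $B=S^{\fkS_{m-1}}$ is a polynomial ring with generators of degrees $1,\dots,m-1$. It is a direct summand of $S$, of rank $m$ over $R$. So $\rho$ divides $m$.

Consider the point $v$ of $\Spec S$ given by $x_b-x_c\mapsto b-c$. Its stabilizer is the $p$-group $H$ of translations of $\FF_m$. For $1\ne h\in H$ we have $\rank(h-1)=m-1-m/p\ge2$, so $H$ has no pseudo-reflections. Complete $R$ at the image of $v$, and translate $v$ to the origin. Then $R$ becomes $\widehat S^H$, and $S$ becomes a direct sum of copies of $\widehat S$. By Theorem~\ref{dec} for $H$, the module $\widehat S$ is indecomposable over $\widehat S^H$, of rank $m$. So $m$ divides $\rho$.

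Therefore $\rho=m$ and $M_0\cong B$, and the degrees of $W$ are $1,\dots,m-1$. We get $s(R,B)=1/m$. Every other indecomposable module, including $R$, has signature zero.
\end{ex}

Finally, Theorem~\ref{exist}\,(2) with $N=\widehat M_i$ and Theorem~\ref{dec}\,(4) give the signatures with respect to the modules $M_i$. The factor $\rho$ cancels.

\begin{cor}
For every $G$ and all $i,j=0,\dots,n$,
\[
s(M_i,M_j)=(\rank_RM_i)\cdot s(R,M_j)=\frac{\dim_kP_i\cdot\dim_kV_j}{[G:W]}.
\]
\end{cor}

\end{document}
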